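# The largest extension-closed class of groups in which relative amenability implies amenability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathscr X$ be the Caprace–Monod class of locally compact groups in which every relatively amenable closed subgroup is amenable. Wesolek showed that $\mathscr X$ contains the extension-closed class $\mathscr Y$ generated by compact, discrete and connected groups. We prove that there is a largest class $\mathscr Z$ between $\mathscr Y$ and $\mathscr X$ that is closed under extensions and continuous injections. It contains all groups amenable at infinity, and every $\mathscr Z$-by-$\mathscr X$ group lies in $\mathscr X$. We also show that $\mathscr Z$ and $\mathscr X$ are stable under actions on finite-dimensional CAT(0) cube complexes.

## 1. Introduction

Groups are locally compact and Hausdorff, and homomorphisms are continuous. A closed subgroup $H\le G$ is *relatively amenable* if it fixes a point in every non-empty convex compact $G$-space. Caprace and Monod [CM14] introduced the class $\mathscr X$ of groups in which all such subgroups are amenable. They asked whether $\mathscr X$ is closed under extensions, and whether it contains all groups.

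### Previously known results

By [CM14, Theorem 2 and Lemma 13], the following hold, where $N$ is a closed normal subgroup of $G$.

- **(X1)** $\mathscr X$ contains all discrete groups and all groups amenable at infinity. It is closed under closed subgroups, finite and adelic products, and directed unions of open subgroups.
- **(X2)** If $N$ is amenable or connected, then $G\in\mathscr X\iff G/N\in\mathscr X$. If $N$ is open, then $G\in\mathscr X\iff N\in\mathscr X$.
- **(X3)** If $G/N\in\mathscr X$ and some open subgroup containing $N$ is in $\mathscr X$, then $G\in\mathscr X$.
- **(X4)** If $G/N\in\mathscr X$ and $N$ is discrete or amenable at infinity, then $G\in\mathscr X$.

Let $\mathscr Y$ be the smallest class that contains the compact, discrete and connected groups and is closed under extensions and directed unions of open subgroups. The main theorem of Wesolek [W] is:

- **(Y)** $\mathscr Y\subseteq\mathscr X$, and $\mathscr Y$ is closed under closed subgroups and Hausdorff quotients.

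To my knowledge, these are the strongest earlier results on the extension question.

### New results

Say that a class $\mathscr C$ is *closed under injections* if every group admitting an injective homomorphism into a member of $\mathscr C$ lies in $\mathscr C$.

**Theorem A.** *There is a class $\mathscr Z$ with $\mathscr Y\subsetneq\mathscr Z\subseteq\mathscr X$ and the following properties.*

1. *Let $\psi\colon G\to Q$ be a homomorphism with $\ker\psi\in\mathscr Z$. If $Q\in\mathscr Z$, then $G\in\mathscr Z$. If $Q\in\mathscr X$, then $G\in\mathscr X$. In particular, $\mathscr Z$ is closed under extensions, injections and closed subgroups.*
2. *$\mathscr Z$ contains every class $\mathscr C$ with $\mathscr Y\subseteq\mathscr C\subseteq\mathscr X$ that is closed under extensions and injections.*
3. *$\mathscr Z$ contains all groups amenable at infinity.*
4. *$\mathscr Z$ is closed under directed unions of open subgroups.*

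**Theorem B.** *Let $\mathscr C$ be either $\mathscr Z$ or $\mathscr X$. A group $Q$ belongs to $\mathscr C$ in each of the following cases.*

1. *The homomorphisms from $Q$ to groups in $\mathscr C$ separate points.*
2. *$Q$ acts by automorphisms on a finite-dimensional CAT(0) cube complex, and the vertex stabilisers are open and belong to $\mathscr C$.*

The complex in (2) need not be locally finite. So both classes are closed under amalgamated products and HNN extensions over open subgroups.

Let $\mathscr W$ be the smallest class that contains the discrete groups and the groups amenable at infinity and is closed under extensions and directed unions of open subgroups. Compact and connected groups are amenable at infinity, so $\mathscr Y\subseteq\mathscr W$. The class $\mathscr W$ also contains all amenable groups, all algebraic groups over local fields, and all automorphism groups of locally finite buildings (see [CM14, §1]).

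**Corollary C.**

1. *$\mathscr W\subseteq\mathscr Z\subseteq\mathscr X$. Hence, by [CM14], the closed amenable subgroups of a group in $\mathscr W$ form a Chabauty-closed set.*
2. *$\mathscr Z$ contains a compactly generated, simple, totally disconnected group that is not in $\mathscr W$.*
3. *$\mathscr X$ is closed under extensions if and only if $\mathscr X=\mathscr Z$.*

The earlier results handle a series of subgroups that are all *normal* in $G$, with factors in $\mathscr Y$ or amenable at infinity. Iterated extensions only give *subnormal* series. Lemma 4 and Theorem 8 overcome this difficulty.

I do not decide whether $\mathscr Z=\mathscr X$, or whether $\mathscr X$ contains all groups. Nor do I claim that $\mathscr Z$ is closed under quotients. That would force $\mathscr X$ to contain all groups, by (X1) and (X2), because every compactly generated totally disconnected group is a quotient of a group acting on a tree with compact open stabilisers.

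## 2. Preliminaries

A Lie group may have any number of components, so discrete groups are Lie. A group is *residually Lie* if its homomorphisms to Lie groups separate points. A group $U$ is *almost connected* if $U/U^\circ$ is compact. We use the following standard facts.

- **(S1)** Every identity neighbourhood of $G$ that is a union of $G^\circ$-cosets contains an open almost connected subgroup (van Dantzig). In particular, abelian groups lie in $\mathscr Y$.
- **(S2)** A group that injects into a Lie group is Lie. An almost connected group has arbitrarily small compact normal subgroups with Lie quotient [MZ]. The latter property passes to closed subgroups and Hausdorff quotients, which are therefore residually Lie.
- **(S3)** An almost connected group $U$ has a compact subgroup $C$ such that $U=U^\circ C$ and every compact subgroup of $U$ is conjugate into $C$ (Cartan–Malcev–Iwasawa; see [HT]).
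- **(S4)** Let $A$ be the amenable radical of $G$. There is an open normal subgroup $G_1\supseteq A$ of finite index such that $G_1/A$ is the direct product of a connected Lie group and a totally disconnected group [BM, Theorem 3.3.3].
- **(S5)** Let $G$ be compactly generated. Its closed cocompact subgroups are compactly generated. If $U\le G$ is open and almost connected, there is a $G$-invariant, connected, locally finite graph on $G/U$, called a *Cayley–Abels graph*. The group $G^\circ$ acts trivially on it. See [CH, §§2.C, 2.E].

A *$G$-set* always means a set with a $G$-action whose stabilisers are open. Probability measures on a set carry the $\ell^1$-norm.

The first lemma is a variant of arguments in [CM14].

**Lemma 1.** *Let $H\le G$ be relatively amenable. Suppose that for every finite $S\subseteq H$ and $\varepsilon>0$ there are a $G$-set $\Omega$ with stabilisers in $\mathscr X$ and a measure $\nu\in\operatorname{Prob}(\Omega)$ with $\|s\nu-\nu\|\le\varepsilon$ for all $s\in S$. Then $H$ is amenable.*

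*Proof.* We first show that $H\cap O$ is relatively amenable in $O$ whenever $O\le G$ is open. Given a non-empty convex compact $O$-space $C$, consider
$$\{f\colon G\to C \mid f(ox)=of(x)\text{ for all }o\in O,\ x\in G\},$$
with the product topology and the action $(gf)(x)=f(xg)$. The action is jointly continuous, because $f(xg)=(xgx^{-1})f(x)$ for $g\in x^{-1}Ox$. So there is an $H$-fixed $f$, and $f(1)$ is fixed by $H\cap O$.

It follows that the stabilisers of $H$ on each $\Omega$ are amenable. Let $C$ now be a non-empty convex compact $H$-space. Choosing a fixed point for one stabiliser in each orbit gives an $H$-equivariant map $\Omega\to C$. Let $b$ be the barycentre of the image of $\nu$. Then $sb-b\in\varepsilon(C-C)$ for $s\in S$. Any cluster point of these barycentres, as $S$ grows and $\varepsilon\to0$, is fixed by $H$. ∎

## 3. Three structural lemmas

The next lemma adapts an argument of Caprace and Monod [CM11] to groups that need not be totally disconnected.

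**Lemma 2.** *Let $R$ be compactly generated. Let $\mathcal K$ be a non-empty family of closed normal subgroups, closed under finite intersections, with $\bigcap\mathcal K=\{1\}$. Then some $K\in\mathcal K$ lies in $\mathscr Y$. Consequently, every residually Lie group lies in $\mathscr Y$.*

*Proof.* Let $\Gamma$ be a Cayley–Abels graph on $R/U$ with base vertex $o=U$, and let $W$ be the kernel of the action. Choose $C\le U$ as in (S3). Let $U_1$ be the open normal subgroup of $U$ fixing all neighbours of $o$. Since $C\setminus U_1$ is compact, some $K\in\mathcal K$ satisfies $K\cap C\subseteq U_1$.

Suppose that a compact subgroup $D\le K$ fixes a vertex $go$. Then $g^{-1}Dg$ is conjugate in $U$ to a subgroup of $K\cap C$, so it lies in $U_1$. Thus $D$ fixes all neighbours of $go$. By connectedness of $\Gamma$, we get $D\le W$.

By (S1) and (S3), the open subgroup $K\cap U$ of $K$ has an open subgroup $K^\circ D$ with $D$ compact. Both $K^\circ$ and $D$ lie in $W$. So $K\cap W$ is open and normal in $K$. It is a closed subgroup of $U\in\mathscr Y$, and therefore $K\in\mathscr Y$.

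For the last assertion we may pass to a compactly generated open subgroup $R$. Apply the first part to the kernels of the homomorphisms from $R$ to Lie groups. We obtain $K\in\mathscr Y$ with $R/K$ Lie, so $R\in\mathscr Y$. ∎

**Lemma 3.** *Let $N\trianglelefteq G$ be closed, with $G/N\in\mathscr X$. If $NC\in\mathscr X$ for every compact subgroup $C\le G$, then $G\in\mathscr X$.*

*Proof.* By (S1) and (X3), we may assume that $G/N$ is almost connected. In (S4), let $G_0\le G_1$ be the preimage of the totally disconnected factor. By (X2), it suffices to prove $G_0\in\mathscr X$. Note that $G_0^\circ\le A$ is amenable.

Put $N_0=N\cap G_0$. The group $G_0/N_0$ injects into $G/N$, so it is residually Lie and lies in $\mathscr Y\subseteq\mathscr X$. Choose an open almost connected subgroup $U=G_0^\circ C$ of $G_0$, with $C$ compact. By (X3), it suffices to prove that $O=N_0U$ lies in $\mathscr X$.

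The group $N_0C$ is closed in $NC$, so it lies in $\mathscr X$. The homomorphism $N_0C\to O/G_0^\circ$ is surjective and has amenable kernel. It is also open, because it maps the compact group $C$ onto the open subgroup $U/G_0^\circ$. Hence (X2) gives $O/G_0^\circ\in\mathscr X$, and then $O\in\mathscr X$. ∎

The third lemma replaces a subnormal subgroup by a virtually normal one, at the cost of a factor in $\mathscr Y$. Measuring normal subgroups by their local action on a Cayley–Abels graph is an idea from [CM11] and [RW].

**Lemma 4.** *Let $G$ be compactly generated, let $N\trianglelefteq G$ be closed and cocompact, and let $M\trianglelefteq N$ be closed. Then there are an open normal subgroup $G_1$ of $G$ containing $N$, and a closed subgroup $M_0\le M$, such that*
$$M_0\trianglelefteq G_1\qquad\text{and}\qquad M/M_0\in\mathscr Y.$$

*Proof.* Let $\Gamma$ be a Cayley–Abels graph of $G$ with base vertex $o$. Since $N$ is cocompact, there is a finite set $F$ of vertices meeting every $N$-orbit.

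For a subgroup $J\le N$ and a vertex $y$, let $J(y)$ be the finite permutation group induced by the stabiliser $J_y$ on the neighbours of $y$. The elements of $G$ that fix $y$ and induce a given permutation form an open set, so $\overline J(y)=J(y)$. If $J$ and $J'$ are normal in $N$ and $J(y)=J'(y)$ for all $y\in F$, then this equality holds at every vertex.

*Step 1: passing down the derived series.* The terms $M^{(i)}$ of the closed derived series of $M$ are normal in $N$. The finite groups $M^{(i)}(y)$, for $y\in F$, decrease with $i$. Hence some term $L=M^{(i)}$ satisfies
$$L(y)=[L,L](y)\qquad(y\in F).$$
The group $M/L$ is an iterated extension of abelian groups, so it lies in $\mathscr Y$.

*Step 2: intersecting with nearby conjugates.* For each $y\in F$ and $\pi\in L(y)$, choose finitely many $a_j,b_j\in L$ such that $\prod_j[a_j,b_j]$ fixes $y$ and induces $\pi$. Consider the set of $g\in G$ such that, for all these finitely many pairs $(y,\pi)$, the element
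$$\prod_j[a_j,\,gb_jg^{-1}]$$
still fixes $y$ and induces $\pi$. This set is open, contains $1$, and is a union of $G^\circ$-cosets. So it contains an open subgroup $V$.

For $g\in V$, put $J_g=L\cap gLg^{-1}$. Both $L$ and $gLg^{-1}$ are normal in $N$, so the displayed products lie in $J_g$. Therefore
$$J_g(y)=L(y)\qquad\text{for all vertices }y\text{ and all }g\in V.$$

*Step 3: the quotients.* Fix $g\in V$, adjacent vertices $y,y'$, and $l\in L_y$. By Step 2 there is $j\in J_g$ with $jy'=ly'$, so $l\in J_gL_{y'}$. By symmetry and connectedness, the subgroup $J_gL_y$ does not depend on $y$.

Let $L^+$ be the subgroup generated by all the $L_y$. It is open and normal in $L$, and we have just shown that $L^+\subseteq J_gL_o$. Thus $L_o\to L^+/(L^+\cap J_g)$ is surjective. It is open because $L_o$ is open in $L^+$. Since $L_o$ is closed in the almost connected group $G_o$, (S2) shows that $L^+/(L^+\cap J_g)$ is residually Lie.

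Now set
$$M_0=\bigcap_{g\in V}J_g=\bigcap_{g\in VN}gLg^{-1}.$$
Then $L^+/(L^+\cap M_0)$ is residually Lie, so it lies in $\mathscr Y$ by Lemma 2. It is isomorphic to the open normal subgroup $L^+M_0/M_0$ of $L/M_0$. Hence $L/M_0\in\mathscr Y$, and Step 1 gives $M/M_0\in\mathscr Y$.

Finally, $M_0$ is normal in $VN$, which is open and of finite index in $G$. Take $G_1$ to be the normal core of $VN$. ∎

## 4. The class $\mathscr Z$

**Definition 5.** A *test* for a group $Q$ is a triple $(G,N,\varphi)$, where $N$ is a closed cocompact normal subgroup of $G$ and $\varphi\colon N\to Q$ is a homomorphism with $\ker\varphi\in\mathscr Y$. We put $Q\in\mathscr Z$ if $G\in\mathscr X$ for every test $(G,N,\varphi)$ for $Q$.

The test $(Q,Q,\mathrm{id})$ shows that $\mathscr Z\subseteq\mathscr X$.

If $(G,N,\varphi)$ is a test and $O\le G$ is open, then $(O,O\cap N,\varphi|_{O\cap N})$ is also a test. By (X1), it therefore suffices to consider tests in which $G$ is compactly generated. In that case $N$ is compactly generated too.

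**Proposition 6.** *Let $N\trianglelefteq G$ be closed, with $G/N\in\mathscr X$. If there is a homomorphism $\varphi\colon N\to Q$ with $Q\in\mathscr Z$ and $\ker\varphi\in\mathscr Y$, then $G\in\mathscr X$.*

*Proof.* For every compact $C\le G$, the triple $(NC,N,\varphi)$ is a test for $Q$. Apply Lemma 3. ∎

**Proof of A(1) for targets in $\mathscr Z$.** Let $\psi\colon Q\to Q_2$ have kernel $Q_1$, where $Q_1,Q_2\in\mathscr Z$. Let $(G,N,\varphi)$ be a test for $Q$ with $G$ compactly generated. Apply Lemma 4 to $M=\varphi^{-1}(Q_1)$ to obtain $G_1$ and $M_0$.

The map $\psi\varphi$ induces a homomorphism $N/M_0\to Q_2$ with kernel $M/M_0\in\mathscr Y$. This gives a test for $Q_2$, so $G_1/M_0\in\mathscr X$.

The restriction $\varphi\colon M_0\to Q_1$ has kernel in $\mathscr Y$ by (Y). Proposition 6, applied to $M_0\trianglelefteq G_1$, gives $G_1\in\mathscr X$. Then $G\in\mathscr X$ by (X2). Hence $Q\in\mathscr Z$. ∎

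**Proof of A(4).** Let $Q$ be the directed union of open subgroups $Q_i\in\mathscr Z$. In a test with $N$ compactly generated, $\varphi(N)$ lies in some $Q_i$. So it is a test for $Q_i$. ∎

**Proof that $\mathscr Y\subseteq\mathscr Z$.** Let $Q$ be compact, discrete or connected, and let $(G,N,\varphi)$ be a test for $Q$. Then $N/\ker\varphi$ is residually Lie, so it lies in $\mathscr Y$. Hence $G\in\mathscr Y\subseteq\mathscr X$, and so $Q\in\mathscr Z$. We have shown that $\mathscr Z$ is closed under extensions and directed unions of open subgroups, so $\mathscr Y\subseteq\mathscr Z$. ∎

**Proof of A(1) for targets in $\mathscr X$.** Let $\psi\colon G\to Q$ have kernel in $\mathscr Z$, with $Q\in\mathscr X$. Choose an open almost connected $U\le Q$. The stabilisers of the $G$-set $Q/U$ are the groups $\psi^{-1}(qUq^{-1})$. They lie in $\mathscr Z$ by the case already proved.

Let $H\le G$ be relatively amenable. Then $\overline{\psi(H)}$ is relatively amenable in $Q$, hence amenable. By Reiter's property it has almost invariant probability measures on $Q/U$. Lemma 1 shows that $H$ is amenable. ∎

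**Proof of A(2).** Let $Q\in\mathscr C$, and let $(G,N,\varphi)$ be a test for $Q$. Closure under injections gives $N/\ker\varphi\in\mathscr C$. The groups $\ker\varphi$ and $G/N$ lie in $\mathscr Y\subseteq\mathscr C$. So $G\in\mathscr C\subseteq\mathscr X$. ∎

**Proof of B(1).** Both classes are closed under directed unions of open subgroups, so we may assume that $Q$ is compactly generated. Both are closed under finite products, so Lemma 2 applies to the kernels of the homomorphisms from $Q$ to groups in $\mathscr C$. One of these kernels lies in $\mathscr Y\subseteq\mathscr Z$. Now apply A(1). ∎

## 5. Actions that are amenable at infinity

The following condition is modelled on Ozawa's criterion for exactness of discrete groups [Oz].

**Definition 7.** A $Q$-set $K$ is *amenable at infinity* if there is a non-empty compact Hausdorff $Q$-space $Z$ with the following property. For every compact $E\subseteq Q$ and $\varepsilon>0$ there is a map $\zeta\colon Z\to\operatorname{Prob}(K)$ such that:

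- all the measures $\zeta(z)$ are supported in one countable subset of $K$;
- each function $z\mapsto\zeta(z)(k)$ is Borel;
- $\|q\zeta(z)-\zeta(qz)\|\le\varepsilon$ for all $q\in E$ and $z\in Z$.

**Theorem 8.** *Let $\mathscr C$ be $\mathscr X$ or $\mathscr Z$. If some $Q$-set $K$ is amenable at infinity and has all its stabilisers in $\mathscr C$, then $Q\in\mathscr C$.*

*Proof.* Suppose first that $\mathscr C=\mathscr X$. A relatively amenable $H\le Q$ preserves a Radon probability measure $m$ on $Z$. The measures $\int\zeta\,dm$ on $K$ are almost $H$-invariant, so Lemma 1 applies.

Now let $\mathscr C=\mathscr Z$. Take a test $(G,N,\varphi)$ for $Q$, a relatively amenable $H\le G$, a finite set $S\subseteq H$, and $\varepsilon>0$. We verify the hypothesis of Lemma 1. The group $N$ acts on $K$ and $Z$ through $\varphi$. The difficulty is that $G$ need not act on either.

*Step 1: a measure and its couplings.* Let $Z'$ be the quotient of $G\times Z$ by the proper action $(g,z)\cdot n=(gn,n^{-1}z)$ of $N$. It is a compact Hausdorff $G$-space, so it carries an $H$-invariant Radon probability measure $m$.

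Fix a left Haar measure on $N$. Since $G/N$ is compact, there is a non-negative $\beta\in C_c(G)$ with $\int_N\beta(ga)\,da=1$ for all $g\in G$. Put
$$D=\operatorname{supp}\beta,\qquad E=N\cap D^{-1}SD.$$
Define Radon probability measures $\mu$ on $G\times Z$, and $\mu_s$ on $G\times Z\times N$ for $s\in S$, by the following formulas for continuous compactly supported $f$:
$$\int f\,d\mu=\int_{Z'}\int_N\beta(ga)\,f(ga,a^{-1}z)\,da\,dm([g,z]),$$
$$\int f\,d\mu_s=\int_{Z'}\int_N\int_N\beta(ga)\,\beta(sgb)\,f(ga,a^{-1}z,b^{-1}a)\,da\,db\,dm([g,z]).$$
The inner integrals are continuous in $(g,z)$. By left invariance of Haar measure they depend only on the class $[g,z]$.

Both of the maps
$$(g,z,n)\mapsto(g,z),\qquad (g,z,n)\mapsto(sgn^{-1},nz)\tag{1}$$
send $\mu_s$ to $\mu$. For the first map, integrate out $b$. The second map sends $(ga,a^{-1}z,b^{-1}a)$ to $(sgb,b^{-1}z)$, so we integrate out $a$ and use $sm=m$. Since $\mu$ is supported in $D\times Z$, it follows that $\mu_s$ is supported in $D\times Z\times E$.

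Choose $\zeta$ as in Definition 7 for $\varphi(E)$ and $\varepsilon$. Then choose a non-empty finite set $K_0\subseteq K$ such that $\tau(z)=\zeta(z)(K\setminus K_0)$ satisfies
$$\int\tau(z)\,d\mu(g,z)\le\varepsilon.\tag{2}$$

*Step 2: placing $K_0$ in a $G$-set.* We construct a $G$-set $\Omega$ with stabilisers in $\mathscr X$ and a map $\iota\colon K\to\Omega$ such that
$$\iota(nk)=n\,\iota(k)\qquad\text{whenever }n\in E\text{ and }k,nk\in K_0.\tag{3}$$

Choose a point $c$ in each $N$-orbit that meets $K_0$. For $k\in K_0\cap Nc$, choose $t_k\in N$ with $t_kc=k$. The set
$$\{t_l^{-1}nt_k \mid n\in E,\ k,l\in K_0\cap Nc,\ nk=l\}$$
is a compact subset of the stabiliser $N_c$. Let $O_c$ be a compactly generated open subgroup of $N_c$ containing it.

The normaliser of $O_c$ in $G$ is open. Indeed, let $T$ be a compact generating set of $O_c$. Since $O_c$ is open in the normal subgroup $N$, we have $gTg^{-1}\cup g^{-1}Tg\subseteq O_c$ for all $g$ near $1$.

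By (S1), there is therefore an open subgroup $P_c\le G$ with $O_c\trianglelefteq P_c$ and $P_c/O_c$ almost connected. The map $\varphi$ sends $O_c$ to $Q_c\in\mathscr Z$, with kernel in $\mathscr Y$. So $P_c\in\mathscr X$ by Proposition 6.

Put $\Omega=\bigsqcup_c G/P_c$. Define $\iota(k)=t_kP_c$ for $k\in K_0\cap Nc$, and extend $\iota$ arbitrarily to $K$. Then (3) holds by the choice of $O_c$.

*Step 3: an almost invariant measure.* Define
$$\nu=\int g\,\iota_*\zeta(z)\,d\mu(g,z).$$
For each $k$, the map $g\mapsto g\iota(k)$ is locally constant and takes finitely many values on $D$. So the integrand has Borel coordinates and is supported in a fixed countable set, and $\nu\in\operatorname{Prob}(\Omega)$.

For $s\in S$, the two maps in (1) give
$$\|s\nu-\nu\|\le\int\big\|sg\,\iota_*\zeta(z)-sgn^{-1}\iota_*\zeta(nz)\big\|\,d\mu_s=\int\big\|n\,\iota_*\zeta(z)-\iota_*\zeta(nz)\big\|\,d\mu_s.$$
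For $n\in E$, property (3) and the choice of $\zeta$ give
$$\begin{aligned}
\|n\,\iota_*\zeta(z)-\iota_*\zeta(nz)\|
&\le\varepsilon+\|n\,\iota_*\zeta(z)-\iota_*(n\zeta(z))\|\\
&\le\varepsilon+2\,\zeta(z)\big(\{k \mid k\notin K_0\text{ or }nk\notin K_0\}\big)\\
&\le3\varepsilon+2\tau(z)+2\tau(nz).
\end{aligned}$$
Integrating, and using (1) and (2), we get $\|s\nu-\nu\|\le7\varepsilon$. By Lemma 1, $H$ is amenable. Thus $G\in\mathscr X$, and so $Q\in\mathscr Z$. ∎

**Proof of A(3).** Let $Q$ be amenable at infinity. By definition [AD], there are a non-empty compact $Q$-space $Z$ and weak-* continuous maps $m_i\colon Z\to\operatorname{Prob}(Q)$ such that $\|qm_i(z)-m_i(qz)\|\to0$ uniformly on compact subsets of $Q\times Z$.

Choose an open almost connected $U\le Q$, and let $\zeta_i(z)$ be the image of $m_i(z)$ on $K=Q/U$. The coordinates of $\zeta_i$ are lower semicontinuous, hence Borel. Fix $i$. By compactness of $Z$, for each $j\geq 1$ there is a finite $F_j\subseteq K$ with $\zeta_i(z)(F_j)>1-1/j$ for all $z$. So every $\zeta_i(z)$ is supported in the countable set $\bigcup_jF_j$.

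Thus $K$ is amenable at infinity. Its stabilisers lie in $\mathscr Y\subseteq\mathscr Z$, so Theorem 8 applies. ∎

## 6. Cube complexes

We now prove B(2). The measures below are a probabilistic variant of the weight functions of [BCGNW], which Guentner and Niblo [GN] used to prove exactness of discrete groups.

Let $Q$ act on a CAT(0) cube complex $X$ of dimension $d$, as in B(2). We may assume that $Q$ is compactly generated, so that the orbit $Qx$ of a vertex $x$ is countable. Only countably many hyperplanes cross the convex hull of $Qx$. Each vertex of this hull is determined by the finite set of hyperplanes separating it from $x$. Replacing $X$ by the hull, we may assume that $X$ is countable. By Theorem 8, it suffices to show that its vertex set is amenable at infinity.

Let $Z$ be the Roller compactification. A point $z\in Z$ chooses one half-space for each hyperplane, in such a way that any two chosen half-spaces intersect. With the product topology, $Z$ is compact. The action of $Q$ on $Z$ is continuous, because stabilisers of half-spaces are open.

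For a vertex $y$, let $A(y,z)$ be the set of hyperplanes dual to an edge at $y$ whose $z$-chosen half-space does not contain $y$. Any two members of $A(y,z)$ cross, since all four intersections of their half-spaces are non-empty. Hence $|A(y,z)|\le d$, and any two of the corresponding edges span a square at $y$.

Fix $p\in(0,1)$, and *block* each hyperplane independently with probability $p$. Call two vertices *equivalent* if no blocked hyperplane separates them. Call $y$ a *$z$-sink* if every member of $A(y,z)$ is blocked.

**Claim.** *For fixed $x$ and $z$, almost surely exactly one $z$-sink is equivalent to $x$.*

*Uniqueness.* Let $y\ne y'$ be equivalent vertices. Take a hyperplane separating them, and let $\mathfrak h$ be its $z$-chosen half-space. Say $y'\in\mathfrak h$ and $y\notin\mathfrak h$. The first hyperplane crossed by a shortest edge path from $y$ to $\mathfrak h$ separates $y$ from all of $\mathfrak h$, so it belongs to $A(y,z)$. It separates $y$ from $y'$, so it is not blocked. Thus $y$ is not a sink.

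*Existence.* Fix an enumeration of the hyperplanes and start at $x$. At the current vertex $y$, reveal which members of $A(y,z)$ are blocked. Stop if all of them are, and otherwise cross the first unblocked one.

Each step crosses a new hyperplane. By the square property, the other members of $A(y,z)$ belong to $A(y',z)$, where $y'$ is the next vertex. So a revealed blocked hyperplane stays in the current set $A(\cdot,z)$ forever, and at most $d$ blocked hyperplanes are ever revealed. An infinite walk would thus produce infinitely many independent trials with at most $d$ successes, which has probability zero. This proves the claim.

Let $\zeta_x(z)$ be the distribution of this sink, and write $\operatorname{dist}$ for the edge-path distance. If no member of $A(y,z)$ separates $x$ from $y$, then
$$\zeta_x(z)(y)=(1-p)^{\operatorname{dist}(x,y)}\,p^{|A(y,z)|}.$$
Otherwise $\zeta_x(z)(y)=0$. This is a Borel function of $z$, and $q\zeta_x(z)=\zeta_{qx}(qz)$.

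Equivalent vertices have the same sink, and $x$ and $qx$ are inequivalent with probability at most $p\operatorname{dist}(x,qx)$. Therefore
$$\|q\zeta_x(z)-\zeta_x(qz)\|=\|\zeta_{qx}(qz)-\zeta_x(qz)\|\le2p\operatorname{dist}(x,qx).$$
If $E\subseteq Q$ is compact, then $Ex$ is finite. So for small $p$ the right side is at most $\varepsilon$ for all $q\in E$. This verifies Definition 7 and proves B(2). ∎

## 7. Proof of Corollary C

Part (1) follows from A(1), A(3), A(4) and the inclusion $\mathscr Y\subseteq\mathscr Z$.

For part (3), A(1) shows that $\mathscr X$ is closed under injections. If it is also closed under extensions, then $\mathscr X=\mathscr Z$ by A(2). The converse follows from A(1).

For part (2), take a finitely generated non-exact group $\Lambda$ [Os]. For discrete groups, exactness is equivalent to amenability at infinity [AD]. Embed $\Lambda\times\mathbb Z/2$ in a finitely generated simple group $M$ [Ha].

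The action of $M$ on the cosets of $\mathbb Z/2$ is faithful and transitive, with point stabilisers of order two. These stabilisers generate $M$. Moreover, $M$ is discrete, hence closed, in the permutation topology.

Let $G=\mathcal U(M,\operatorname{Sym}(3))$ be Smith's universal group. By [S, Theorem 1], it is a closed group of automorphisms of the $(\aleph_0,3)$-biregular tree, with local actions $M$ and $\operatorname{Sym}(3)$. By the same theorem it is simple, locally compact, compactly generated and non-discrete. As a permutation group, it is totally disconnected.

The local actions have finite point stabilisers. So an edge stabiliser in $G$ has finite orbits on the tree, and is compact. Each vertex stabiliser is therefore compact or compact-by-$M$, and lies in $\mathscr Y$. By B(2), $G\in\mathscr Z$.

Amenability at infinity passes to open subgroups and to quotients by compact normal subgroups. Since $M$ contains $\Lambda$, the group $G$ is not amenable at infinity. Being simple and compactly generated, $G$ is neither a non-trivial extension nor a directed union of proper open subgroups. So deleting the groups isomorphic to $G$ from $\mathscr W$ leaves a class with all the defining properties of $\mathscr W$. By minimality, $G\notin\mathscr W$.

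This proves (2). It also shows that $\mathscr Y\ne\mathscr Z$, which completes the proof of Theorem A. ∎
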